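\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator*{\colim}{colim}

\title{A note on $H_\infty$ structures and lifts to the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove Lawson's theorem that certain $H_\infty$ structures with homotopy ring $\mb F_2[x]/(x^3)$ do not come from $E_\infty$ structures. A formal lifting argument and one Nishida relation take the place of Mandell's theorem on cochain algebras.
\end{abstract}

\section{Introduction}

The Steenrod squares in the cohomology of a space $X$ are the Dyer--Lashof operations of the $E_\infty$ ring spectrum $(H\mb F_2)^X$. Such operations are already available for an $H_\infty$ ring spectrum \cite{bmms}, which has the extended power maps of an $E_\infty$ ring but satisfies their relations only up to homotopy.

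Noel showed that the two notions really differ \cite{noel}. Lawson then found the following small examples \cite{lawson}.

\begin{thm}
\label{thm:main}
Suppose $k>3$, and let $R_k$ be a wedge of Eilenberg--Mac Lane spectra with homotopy groups $\mb F_2[x]/(x^3)$, where $|x|=-2^k$. Then $R_k$ has an $H_\infty$ structure, inducing this ring structure, that comes from no $E_\infty$ structure.
\end{thm}

Lawson builds the structure from the description of free $H_\infty$ algebras and the Adem relations. To rule out an $E_\infty$ structure he extends scalars to $\overline{\mb F}_2$, realizes the result as the cochains of a space by Mandell's Characterization Theorem \cite{mandell}, and applies Adams' theorem on the Hopf invariant \cite{adams}.

The proof below assumes none of these results. We obtain the $H_\infty$ structure as the image of a map of cohomology rings. If it were $E_\infty$, the relation $Q^0x=x$ would force its cotangent complex to vanish, because $Q^0$ is zero in positive degrees. The algebra would then lift to a Postnikov section of the $2$-complete sphere. In the lift, a Nishida relation turns $Q^0x=x$ into a nonzero $\Sq^{2^k}$ between two cells, and the short $K$-theory calculation of Adams and Atiyah \cite{adams-atiyah}, which we include, gives a contradiction. A step of this last kind is to be expected, since the algebras being excluded include the cochains on the mapping cone of any map of Hopf invariant one in these dimensions.

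The lifting method is not new. For cochain algebras it goes back to unpublished work of Mandell (see \cite{yuan}) and to Lurie \cite{dag13}; see also \cite{riedel}. The closest result is due to Burklund and Subramanian \cite[\S1]{burklund-subramanian}, who show that $E_\infty$ $H\mb F_p$-algebras with $Q^0$ invertible are coconnective, and that those which are bounded below have unique spherical lifts. We need only an easy case of this, and prove it directly. The point of this note is that this case suffices for Theorem~\ref{thm:main}. In particular, we never have to compute the homotopy of a free algebra, resolve the cochains on an Eilenberg--Mac Lane space, or prove convergence of an Eilenberg--Moore spectral sequence, which are the main labors behind Mandell's theorem.

\section{$H_\infty$ structures}

Fix $k>3$, and put $n=2^k$ and $H=H\mb F_2$. All constructions are derived, and an \emph{$R$-algebra} means an $E_\infty$ $R$-algebra. The free $H$-algebra monad $\mb P$ descends to the homotopy category of $H$-modules, which is the category of graded $\mb F_2$-vector spaces. Its algebras there are the $H_\infty$ $H$-algebras, and each of them has an underlying $H_\infty$ ring spectrum.

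Let $A$ be an $H_\infty$ $H$-algebra with unit $u\colon H\to A$, and write $D_2$ for the quadratic extended power of spectra. For $a\in\pi_dA$, the Dyer--Lashof operation $Q^sa\in\pi_{d+s}A$ is zero if $s<d$. Otherwise it is the image of the nonzero element of $H_{d+s}(D_2S^d)$ under
\begin{equation}
\label{eq:Q}
H\wedge D_2S^d\xrightarrow{\,u\wedge D_2a\,}A\wedge D_2A\longrightarrow A\wedge A\longrightarrow A.
\end{equation}
These operations are additive, commute with suspension, and satisfy $Q^da=a^2$ and the Cartan formula $Q^s(ab)=\sum_{i+j=s}Q^ia\cdot Q^jb$. On $\pi_{-*}H^X=H^*X$ we have $Q^0=1$ and $Q^s=0$ for $s>0$. See \cite[III.1.1]{bmms} and \cite[\S5.2]{lawson-survey}. We are interested in the condition
\begin{equation}
\pi_*A=\mb F_2[x]/(x^3),\quad |x|=-n,\quad Q^0x=x,\quad Q^sx=0\text{ for }s>0.
\tag{$*$}
\end{equation}

\begin{prop}
\label{prop:exists}
The spectrum $R_k$ admits an $H_\infty$ $H$-algebra structure satisfying $(*)$.
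\end{prop}

\begin{proof}
Let $f\colon\mb{RP}^{2n}\to BO(n)$ classify the sum of $n$ copies of the tautological line bundle. The total Stiefel--Whitney class of this bundle is $(1+t)^n=1+t^n$. Hence the image $V$ of $f^*$ in $H^*\mb{RP}^{2n}=\mb F_2[t]/(t^{2n+1})$ is $\mb F_2[x]/(x^3)$, with $x=t^n$.

Surjections of graded vector spaces split, so $\mb P$ preserves them, and the image of a map of $\mb P$-algebras is therefore a $\mb P$-subalgebra. Applying this to $H^{BO(n)}\to H^{\mb{RP}^{2n}}$ makes $V$ an $H_\infty$ $H$-algebra. Its underlying spectrum is $R_k$, and it inherits the operations in $(*)$ from $\mb{RP}^{2n}$.
\end{proof}

\begin{prop}
\label{prop:reduce}
If the underlying $H_\infty$ structure on $R_k$ comes from an $E_\infty$ ring $A$, then $A$ is an $H$-algebra satisfying $(*)$.
\end{prop}

\begin{proof}
The connective cover $H=\tau_{\geq0}A\to A$ is a map of $E_\infty$ rings \cite[\S7.1.3]{ha}, so $A$ is an $H$-algebra. Its unit is homotopic to that of Proposition~\ref{prop:exists}: since $A$ has no homotopy in positive degrees, a map $H\to A$ is determined by its effect on $\pi_0$. The remaining maps in \eqref{eq:Q} depend only on the $H_\infty$ structure, so the Dyer--Lashof operations agree as well.
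\end{proof}

From now on we assume that $A$ is an $H$-algebra satisfying $(*)$, and seek a contradiction.

\section{$E_\infty$ algebras over a field}

The following lemma, and its use in passing to geometric realizations, are due to Lurie \cite[Lecture 24]{lurie-notes}; see also \cite{glasman-lawson}.

\begin{lem}
\label{lem:phi}
There is a map of spectra $\phi\colon B\to B$, natural in the $H$-algebra $B$, that induces $Q^0$ on homotopy groups.
\end{lem}

\begin{proof}
The functor $B\mapsto\Omega^\infty\Sigma^jB$ is corepresented by $\mb P(\Sigma^{-j}H)$. By the Yoneda lemma, homotopy classes of natural based self-maps of this functor correspond to operations on $\pi_{-j}$ that preserve zero. Let $\phi_j$ correspond to $Q^0$. Since $Q^0$ commutes with suspension, there are natural homotopies $\Omega\phi_{j+1}\simeq\phi_j$. A choice of these assembles the $\phi_j$ into a natural map of spectra.
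\end{proof}

For a simplicial set $K$, the tensor $A\otimes K$ in $H$-algebras has as underlying spectrum the geometric realization of $[q]\mapsto A^{\wedge_HK_q}$. The cotangent complex $L_{A/H}$ is the stabilization of these tensors \cite[Theorems 3 and 4]{basterra-mandell}:
\begin{equation}
\label{eq:L}
\pi_iL_{A/H}=\colim_m\ \ker\bigl(\pi_{i+m}(A\otimes S^m)\to\pi_{i+m}A\bigr).
\end{equation}

\begin{prop}
\label{prop:cotangent}
The cotangent complex $L_{A/H}$ is zero.
\end{prop}

\begin{proof}
The homotopy ring of a smash power of $A$ over $H$ is generated by copies of $x$. By $(*)$ and the Cartan formula, $Q^0$ is the identity on this ring. Thus $\phi$ is an equivalence on every smash power of $A$, and hence on the geometric realization $A\otimes S^m$.

But $Q^0$ vanishes in positive degrees. Therefore $\pi_j(A\otimes S^m)=0$ for all $j>0$ and all $m$, and the terms of \eqref{eq:L} are zero once $m>-i$.
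\end{proof}

\section{Lifts to the sphere}

We use three formal properties of cotangent complexes \cite[\S\S7.3.2--7.3.4]{ha}. Let $B$ be an $R$-algebra and $N$ a $B$-module. Multiplicative sections of the trivial square-zero extension $B\oplus N\to B$, or \emph{derivations}, correspond to $B$-module maps $L_B\to N$. There is a cofiber sequence $B\wedge_RL_R\to L_B\to L_{B/R}$. Finally, $L_{B/R}$ commutes with base change in $R$.

Let $\mb S_2$ be the $2$-complete sphere, and identify ordinary rings with their Eilenberg--Mac Lane spectra. In this section $R$ is a term of one of the towers
\[
\cdots\to\mb Z/8\to\mb Z/4\to\mb Z/2=H,
\qquad
\cdots\to\tau_{\leq1}\mb S_2\to\tau_{\leq0}\mb S_2=\mb Z_2.
\]
Each step $R'\to R$ in these towers is a square-zero extension \cite[\S7.4.1]{ha}. This means that $R'$ is the pullback of the zero derivation and another derivation,
\[
R\xrightarrow{\ d_0\ }T\xleftarrow{\ d\ }R,\qquad T=R\oplus\Sigma M.
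\]
Here the fiber $M$ of $R'\to R$ is a finite $2$-group placed in one nonnegative degree, so $\pi_0T=\pi_0R$.

A \emph{lift} of $A$ to $R$ is an $R$-algebra $B$, bounded below and with each homotopy group finitely generated over $\mb Z_2$, together with an equivalence of $H$-algebras $H\wedge_RB\simeq A$. For any nonzero $R$-module with these finiteness properties, $H\wedge_R(-)$ reduces the lowest nonzero homotopy group modulo $2$, and the result is nonzero by Nakayama's lemma. Coning off preimages of $x^2$, $x$ and $1$ in turn therefore shows that a lift is an $R$-module with exactly three cells, of dimensions $-2n$, $-n$ and $0$.

\begin{lem}
\label{lem:step}
For each step $R'\to R$ and each lift $B$ of $A$ to $R$, there is a lift $B'$ of $A$ to $R'$ with $R\wedge_{R'}B'\simeq B$.
\end{lem}

\begin{proof}
Put $N=M\wedge_RB$. Base change along $d_0$ gives the algebra $C=T\wedge_RB=B\oplus\Sigma N$, with zero derivation $\delta_0\colon B\to C$. By Proposition~\ref{prop:cotangent}, the function spectrum
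\[
F_B(L_{B/R},A)\simeq F_A(L_{A/H},A)
\]
is zero. Since $M$ is a finite extension of shifts of $H$, the module $N$ is a finite extension of shifts of $A$, and so $F_B(L_{B/R},N)=0$ too. By the cofiber sequence above, the composite $R\xrightarrow{d}T\to C$ extends to a derivation $\delta\colon B\to C$. Let $B'$ be the pullback of
\[
B\xrightarrow{\ \delta_0\ }C\xleftarrow{\ \delta\ }B.
\]
This is an $R'$-algebra. It has the required finiteness properties because the fiber of $B'\to B$ is $N$.

We check the base change by the usual patching argument (compare \cite[\S16.2]{sag}). The map $T\wedge_RB\to C$ induced by $d$ and $\delta$ becomes the identity of $B$ after applying $R\wedge_T(-)$. Its fiber is bounded below and $\pi_0T=\pi_0R$, so it is an equivalence, as is the map induced by $d_0$ and $\delta_0$.

Now apply $(-)\wedge_{R'}B'$ to the pullback square defining $R'$, and map the result to the pullback square defining $B'$. Taking fibers gives an equivalence $F_0\vee F_1\to F$, where $F_0$ and $F_1$ are the fibers of the two maps $R\wedge_{R'}B'\to B$. By the previous paragraph, $F$ is both the base change of $F_0$ along $d_0$ and the base change of $F_1$ along $d$. Suppose $i$ were the lowest degree in which $F_0$ or $F_1$ had nonzero homotopy. Then $\pi_iF_0\to\pi_iF$ and $\pi_iF_1\to\pi_iF$ would be isomorphisms, as would their sum, which is absurd. Hence $F_0=F_1=0$.
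\end{proof}

\begin{prop}
\label{prop:lift}
The algebra $A$ lifts to $\tau_{\leq n}\mb S_2$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:step} provides a tower of lifts $B_j$ to $\mb Z/2^j$. Their cells are attached trivially for degree reasons. Thus $\pi_*B_j$ is free over $\mb Z/2^j$ on three classes, and $\pi_*B_{j+1}\to\pi_*B_j$ is reduction modulo $2^j$. The homotopy of $\lim B_j$ is then free over $\mb Z_2$ on classes reducing to $x^2$, $x$ and $1$, so $\lim B_j$ is a lift to $\mb Z_2$. Apply Lemma~\ref{lem:step} another $n$ times.
\end{proof}

\section{The Hopf invariant}

Write $\Sq^r_*$ for the dual of $\Sq^r$. In the mod-$2$ homology of any $E_\infty$ ring spectrum, the Nishida relations \cite[III.1.1]{bmms} state that, for all sufficiently large $\ell$,
\[
\Sq^r_*Q^s=\sum_{0\leq i\leq r/2}\binom{2^\ell+s-r}{r-2i}\,Q^{s-r+i}\,\Sq^i_*.
\]

\begin{prop}
\label{prop:hopf}
If $A$ exists, then $\Sq^n$ is nonzero on the mapping cone of some $\alpha\in\pi_{n-1}\mb S$.
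\end{prop}

\begin{proof}
Let $B$ be a lift of $A$ to $R=\tau_{\leq n}\mb S_2$. The unit $H\to H\wedge R$ has $(n+2)$-connective cofiber, so its retraction $H\wedge R\to H$ has $(n+2)$-connective fiber. As $B$ is $(-2n)$-connective, the map of $H$-algebras
\[
H\wedge B=(H\wedge R)\wedge_RB\longrightarrow H\wedge_RB\simeq A
\]
is an isomorphism on homotopy in degrees at most $-n$. In this range $H_*B$ therefore has basis $x$, $x^2$, with $Q^0x=x$ and $Q^{-n}x=x^2$. For degree reasons $\Sq^i_*x=0$ when $0<i<n$, and so the Nishida relation reads
\[
\Sq^n_*x=\Sq^n_*Q^0x=\binom{2^\ell-n}{n}Q^{-n}x=x^2.
\]
The binomial coefficient is odd because $2^k$ occurs in the binary expansion of $2^\ell-2^k$.

The middle cell of the $R$-module $B$ is attached to the bottom cell by an element of $\pi_{n-1}R$. This is the $2$-completion of the finite group $\pi_{n-1}\mb S$, so the element comes from some $\alpha\in\pi_{n-1}\mb S$. We obtain a map $S^{-2n}\cup_\alpha e^{-n}\to B$ taking the homology classes of the two cells to $x^2$ and $x$. Hence $\Sq^n$ is nonzero on its source.
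\end{proof}

The last step is the argument of Adams and Atiyah \cite{adams-atiyah}.

\begin{prop}
\label{prop:nohopf}
For $n=2^k$ with $k>3$, the operation $\Sq^n$ is zero on the mapping cone of every $\alpha\in\pi_{n-1}\mb S$.
\end{prop}

\begin{proof}
Suppose not. By the Freudenthal suspension theorem, $\alpha$ comes from $\pi_{2n-1}S^n$. This gives a space $X=S^n\cup e^{2n}$ in which the square of a generator of $H^n(X;\mb Z)$ is an odd multiple of a generator of $H^{2n}(X;\mb Z)$. Correspondingly, $\widetilde K(X)$ has a basis $y,z$, with $z$ coming from the top cell and $y^2$ an odd multiple of $z$. With $m=n/2$, the Adams operations take the form
\[
\psi^2y=2^my+az,\qquad\psi^3y=3^my+bz,\qquad\psi^jz=j^{2m}z.
\]
The integer $a$ is odd because $\psi^2y\equiv y^2\pmod 2$. The equation $\psi^2\psi^3y=\psi^3\psi^2y$ gives
\[
3^m(3^m-1)a=2^m(2^m-1)b,
\]
so $2^m$ divides $3^m-1$. However,
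\[
3^m-1=8\,(3^2+1)(3^4+1)\cdots(3^{m/2}+1),
\]
and each of the $k-2$ factors in parentheses is $2$ modulo $4$. Therefore $2^{k-1}=m\leq k+1$, which is false for $k>3$.
\end{proof}

By Propositions~\ref{prop:hopf} and \ref{prop:nohopf}, no $H$-algebra satisfies $(*)$. Theorem~\ref{thm:main} now follows from Propositions~\ref{prop:exists} and \ref{prop:reduce}.

\end{document}
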